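\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2. --- }}

\title[Sharp thickness conditions for weakly dissipative equations]
{Sharp thickness conditions for the null-controllability of weakly dissipative heat equations}
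\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask how thin a control support can be for the fractional heat equation
$\partial_tf+|D_x|^sf=\mathbf 1_\omega u$, $0<s\le1$. Alphonse and Koenig showed that a density $\exp(-r^{-\beta})$ at every scale $r$ suffices when $\beta<s$, and that for $s<1$ a density $\exp(-Cr^{-2s/(1-s)})$ is required. We prove that the optimal exponent in the necessary condition is $s/(1-s)$ in every dimension. On the line, the same exponent is critical for sufficiency, and we give a sharp integral test. For $1/2<s\le1$, we characterize the subsets of the line from which null-controllability holds. For $s=1$, we compute the minimal time exactly. Counterexamples show that the integral test fails in higher dimension, and that the characterization fails for $s<1/2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
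Let $\omega\subset\R^n$ be measurable, and let $\rho\colon[0,\infty)\to\mathbb C$ be measurable with $\inf\Re\rho>-\infty$. This paper concerns the control system
\begin{equation}\label{eq-gen}\tag{$E_\rho$}
\partial_tf+\rho(|D_x|)f=\mathbf 1_\omega u\quad\text{on }(0,\infty)\times\R^n,\qquad f(0)=f_0\in L^2(\R^n),
\end{equation}
and above all the fractional heat equation, for which $\rho(\xi)=\xi^s$. We write $|E|$ for the Lebesgue measure of $E$.

\begin{definition}
The system is \emph{null-controllable} from $\omega$ in time $T$ if each $f_0$ is steered to $f(T)=0$ by some $u\in L^2((0,T)\times\omega)$. When $\rho(\xi)=\xi^s$, the infimum of these times is denoted by $T_s(\omega)\in[0,\infty]$.
\end{definition}

\begin{definition}
The set $\omega$ has \emph{density $c$ at scale $r$} if $|\omega\cap B(x,r)|\ge c|B(x,r)|$ for all $x$. It is \emph{thick} if this holds for some $c,r>0$. Given a function $\gamma$ on $(0,r_0]$, it is \emph{$\gamma$-thick} if it has density $\gamma(r)$ at each scale $r\le r_0$.
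\end{definition}

For $s>1$, null-controllability is equivalent to thickness \cite{EV,WWZZ,AB}. For $s<1$, it fails unless $\omega$ is dense \cite{Ko}; see \cite{K17,HK} for the same phenomenon for the half-heat equation ($s=1$) on the circle. Alphonse and Koenig \cite{AK} introduced $\gamma$-thick sets and proved two theorems which, for the fractional heat equation, read as follows.
\begin{itemize}
\item If $\omega$ is $\gamma$-thick with $\gamma(r)=c\exp(-Cr^{-\beta})$ and $\beta<s$, then $T_s(\omega)=0$.
\item If $s<1$ and $T_s(\omega)<\infty$, then $\omega$ is $\gamma$-thick with $\gamma(r)=c\exp(-Cr^{-2s/(1-s)})$.
\end{itemize}
They left the case $s=1$ open. Their first theorem rests on the Lebeau--Robbiano method \cite{LR,BPS}. The refinement of that method in \cite{DM} allows logarithmic corrections, but does not move the exponent. We know of no improvement of either exponent. Fine thresholds for the different problem of observing the usual heat equation from null sets are studied in \cite{HWW,Xie}.

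\subsection{Main results}
For $m\in[0,1)$ and $r>0$, set
\[
\Phi_s(m,r)=\Big(\frac1r\log\frac1m\Big)^{1-s}\quad(0<s<1),\qquad \Phi_1(m,r)=\log_+\log\frac1m .
\]
Our first result identifies the functions $\gamma$ that guarantee null-controllability on the line.

\begin{theorem}\label{thm-thick}
Let $n=1$, $s\in(0,1]$, and let $\gamma\colon(0,r_0]\to(0,1)$ be non-decreasing.
\begin{enumerate}
\item[(i)] If $\int_0^{r_0}\Phi_s(\gamma(r),r)\,dr<\infty$, then $T_s(\omega)=0$ for every $\gamma$-thick set $\omega$.
\item[(ii)] Assume that the integral diverges. If $s\le1/2$, assume also that $\gamma(r)\le\exp(-r^{-\eps})$ near $0$ for some $\eps>0$. Then $T_s(\omega)=\infty$ for some $\gamma$-thick set $\omega$.
\end{enumerate}
\end{theorem}

Part (i) comes from an estimate for individual sets. With $[x,y]$ the segment joining $x$ and $y$, define
\[
\Theta_s(\omega)=\lim_{r\to0}\ \sup_{x\in\R}\int_{x-r}^{x+r}\Phi_s\big(|\omega\cap[x,y]|,|x-y|\big)\,dy\in[0,\infty].
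\]

\begin{theorem}\label{thm-time}
Let $n=1$. There are constants $c_s,C_s>0$ such that, for every measurable $\omega\subset\R$,
\begin{enumerate}
\item[(i)] $T_s(\omega)\le C_s\Theta_s(\omega)$ if $0<s\le1$,
\item[(ii)] $T_s(\omega)\ge c_s\Theta_s(\omega)$ if $1/2<s\le1$,
\item[(iii)] $T_1(\omega)=\Theta_1(\omega)/\pi$.
\end{enumerate}
Thus, for $1/2<s\le1$, null-controllability holds in some time if and only if $\Theta_s(\omega)<\infty$, and in every time if and only if $\Theta_s(\omega)=0$.
\end{theorem}

In any dimension, we strengthen the necessary condition \cite[Theorem 5]{AK} for all the multipliers considered there. The radius $(\Re\rho(\lambda)/\lambda)^{1/2}$ of that theorem is replaced by its square.

\begin{theorem}\label{thm-nec}
Assume that $\rho$ extends holomorphically to $\{\Re\xi>K,\ |\Im\xi|<K^{-1}\Re\xi\}$, that $|\Im\rho|\le K'\Re\rho$ there, and that $\log\lambda=o(\Re\rho(\lambda))$ as $\lambda\to+\infty$. There is $C=C(\rho,n)$ such that, if \eqref{eq-gen} is null-controllable from $\omega\subset\R^n$ in time $T$, then for all large $\lambda$ and all $x\in\R^n$,
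\[
\Big|\omega\cap B\Big(x,\frac{CT\Re\rho(\lambda)}\lambda\Big)\Big|\ge e^{-CT\Re\rho(\lambda)}.
\]
In particular, for $\rho(\xi)=\xi^s$ with $s<1$, we have $|\omega\cap B(x,r)|\ge\exp(-C'T^{1/(1-s)}r^{-s/(1-s)})$ for small $r$.
\end{theorem}

The last exponent is optimal, and the restrictions on $s$ and $n$ in Theorems \ref{thm-thick} and \ref{thm-time} reflect real changes of behaviour.

\begin{prop}\label{prop-ex}
Let $0<s<1$.
\begin{enumerate}
\item[(a)] For $n\ge1$ and $0<\beta<s/(1-s)$, there is $\omega\subset\R^n$ with $T_s(\omega)=0$ and $|\omega\cap B(0,r)|\le\exp(-cr^{-\beta})$ for small $r$.
\item[(b)] For $s<1/2$, there is $\omega\subset\R$ with $T_s(\omega)=0$ and $\Theta_s(\omega)=\infty$.
\item[(c)] For $n\ge2$ and $\beta>ns/(n-s)$, there is $\omega\subset\R^n$ with $T_s(\omega)=\infty$ which has density $\exp(-r^{-\beta})$ at every small scale $r$. Note that $ns/(n-s)<s/(1-s)$.
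\end{enumerate}
\end{prop}

\begin{ex}
Let $n=1$. For $s<1$, the density $\exp(-r^{-s/(1-s)}|\log r|^{-p})$ guarantees null-controllability if and only if $p>1/(1-s)$. For $s=1$, the doubly exponential density $\exp(-\exp(r^{-\beta}))$ does so if and only if $\beta<1$.
\end{ex}

\begin{remark}
Some questions remain open. We do not characterize individual control sets when $s\le1/2$, and we do not know whether the decay assumption in Theorem \ref{thm-thick}(ii) is needed. Our sufficient conditions are for the fractional heat equation on the line; for $n\ge2$ and $s<1$ we only locate the best sufficient exponent in $[s,ns/(n-s)]$. On the other hand, the appendix shows that holomorphy cannot simply be dropped from Theorem \ref{thm-nec}, a point raised in \cite[Remark 6]{AK}.
\end{remark}

By duality \cite[Theorem 2.44]{Coron}, null-controllability in time $T$ is equivalent to the inequality
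\begin{equation}\label{eq-obs}
\|g(T)\|_{L^2(\R^n)}\le C\|g\|_{L^2((0,T)\times\omega)}\quad\text{for all }g(t)=e^{-t\overline\rho(|D_x|)}g_0,\ g_0\in L^2.
\end{equation}
We call such functions $g$ \emph{solutions}. We shall also use Kovrijkine's estimate \cite[Theorem 3]{Kov}: if $\omega$ has density $c$ at scale $r$ and $\Supp\hat f\subset B(0,\lambda)$, then
\begin{equation}\label{eq-kov}
\|f\|_{L^2(\R^n)}\le(C_n/c)^{C_n(1+r\lambda)}\|f\|_{L^2(\omega)}.
\end{equation}

\section{Sufficient condition}

Here $n=1$ and $\rho(\xi)=\xi^s$ with $0<s\le1$. We prove the upper bounds in Theorem \ref{thm-time}, and Theorem \ref{thm-thick}(i). The starting point is that solutions formally satisfy $\partial_x^2g+(-\partial_t)^{2/s}g=0$. This equation is local in $x$, so it can be studied separately between any two points of $\omega$.

\subsection{Preliminaries}
Set
\[
\ell^\pm(x,M)=\sup\{r:|\omega\cap[x,x\pm r]|\le e^{-M}\},\qquad
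W(x,M_0)=\sum_\pm\int_{M_0}^\infty\Big(\frac{\ell^\pm(x,M)}M\Big)^sdM.
\]
Let $k_s=(1-s)/s$ for $s<1$, and $k_1=1$. Writing $L^{1-s}=(1-s)\int_0^LM^{-s}dM$ and $\log L=\int_1^LM^{-1}dM$, we get from Fubini's theorem
\begin{equation}\label{eq-fub}
\Theta_s(\omega)=k_s\lim_{r\to0}\sup_x\sum_\pm\int_1^\infty\Big(\frac{\min(\ell^\pm(x,M),r)}M\Big)^sdM.
\end{equation}
Suppose that $\Theta_s(\omega)<\infty$. As $\ell^\pm$ is non-increasing in $M$ and $\int_1^\infty M^{-s}dM=\infty$, we have
\begin{equation}\label{eq-all}
\sup_x\ell^\pm(x,M)\to0\quad\text{as }M\to\infty.
\end{equation}
This says that $\omega$ has positive density at every scale. From \eqref{eq-fub} and \eqref{eq-all},
\begin{equation}\label{eq-W}
\lim_{M_0\to\infty}\sup_xW(x,M_0)\le\Theta_s(\omega)/k_s.
\end{equation}

We next recall the standard functional calculus of $\cD=-\partial_t$ on $H=L^2(0,\infty)$. Let $\varphi$ be bounded and holomorphic on $\{\Re\mu>0\}$. To define $\varphi(\cD)f$, extend $f$ by zero, apply the Fourier multiplier $\varphi(-i\sigma)$, and restrict to $(0,\infty)$. With $e_\mu(t)=e^{-\mu t}$, the residue theorem and Plancherel's theorem give
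\begin{equation}\label{eq-calc}
\varphi(\cD)e_\mu=\varphi(\mu)e_\mu,\qquad
\sum_k\|\varphi_k(\cD)f\|_H^2\le\sup_{\sigma\in\R}\sum_k|\varphi_k(i\sigma)|^2\,\|f\|_H^2.
\end{equation}
If $\cB$ is a finite Blaschke product, then $\cB(\cD)$ is the adjoint of an isometry, so that
\begin{equation}\label{eq-dist}
\|\cB(\cD)f\|_H=\dist(f,\ker\cB(\cD)).
\end{equation}
The kernel is spanned by the functions $t^me_\mu$, where $\mu$ is a zero of $\cB$ of order greater than $m$. In particular, for distinct $\mu_j$,
\begin{equation}\label{eq-muntz}
\|c_ie_{\mu_i}\|_H\prod_{j\ne i}\Big|\frac{\mu_i-\mu_j}{\mu_i+\overline{\mu_j}}\Big|\le\Big\|\sum_jc_je_{\mu_j}\Big\|_H.
\end{equation}

We call $g$ a \emph{high-frequency solution} if $\hat g_0$ has compact support in $\{|\eta|^s\ge2\}$. For such a solution, we write
\[
v=e^tg,\qquad E(\Omega,t)=\|v\|^2_{L^2((t,\infty)\times\Omega)},\qquad F(x)=\|v(\cdot,x)\|_H^2,\qquad D=\int_\omega F.
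\]

\begin{lemma}\label{lem-red}
If $\omega$ is thick and $E(\R,t_1)\le CD$ for all high-frequency solutions, then $T_s(\omega)\le t_1$.
\end{lemma}

\begin{proof}
Let $t_1<t_2<T$. Split a solution as $g=g^\flat+g^\sharp$, according to whether $|\eta|^s<2$ or not. Then $\|g^\flat(t)\|\le e^{2T}\|g(T)\|$ for $t\le T$, and $\|g^\sharp(t)\|\le e^{-2(t-T)}\|g(T)\|$ for $t\ge T$. The hypothesis extends to $g^\sharp$ by density, and gives
\[
\|g(t_2)\|\le C\big(\|g\|_{L^2((0,T)\times\omega)}+\|g(T)\|\big).
\]
If \eqref{eq-obs} fails, there are solutions with $\|g_k(T)\|=1$ and $\|g_k\|_{L^2((0,T)\times\omega)}\to0$. The sequence $h_k=g_k(t_2)$ is then bounded. The functions $\varphi\in C_0([0,\infty))$ such that $\|\varphi(|D_x|^s)h_k\|_{L^2(\omega)}\to0$ form a closed subspace, which contains $\mu\mapsto\int_a^be^{-t\mu}dt$ for $0<a<b<T-t_2$. By the Hahn--Banach theorem and uniqueness for the Laplace transform, it is all of $C_0$. By \eqref{eq-kov}, $\varphi(|D_x|^s)h_k\to0$ in $L^2(\R)$ for compactly supported $\varphi$, hence for all $\varphi\in C_0$. The choice $\varphi(\mu)=e^{-(T-t_2)\mu}$ contradicts $\|g_k(T)\|=1$.
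\end{proof}

\subsection{A local estimate}
The second step of the next proof follows the classical treatment of pointwise observation for the heat equation \cite{Dol,FR}.

\begin{prop}\label{prop-loc}
There are $a,b,\ell_0>0$, depending only on $s$, with the following property. Let $I=[x_-,x_+]$ satisfy $|I|\le\ell_0$ and $|\omega\cap I|\ge2^{-N}$, with $N\ge1$ an integer. Then, for every high-frequency solution and all $t,\tau\ge0$,
\[
E(I,t+\tau)\le e^{aN}\Big(F(x_-)+F(x_+)+\int_{\omega\cap I}F+e^{-b\tau(N/|I|)^s}E(I,t)\Big).
\]
\end{prop}

\begin{proof}
We may assume that $t=0$ and $I=[0,\ell]$. Let $\xi_k=\pi k/\ell$ and $\phi_k=\sqrt{2/\ell}\sin(\xi_kx)$. Expand $v=\sum_{k\ge1}w_k(t)\phi_k(x)$ on $I$.

\step1{Approximation by exponentials}
Let $Z=\{e^{i\pi sm}:m\in\Z,\ |sm|<1/2\}$. Take $\ell_0\le1$ so small that $\xi_1^s\Re\zeta\ge2$ for all $\zeta\in Z$. The roots of $(1+\mu)^{2/s}=\xi_k^2$ in $\{\Re\mu\ge0\}$ are then the numbers $\mu_{k,\zeta}=\zeta\xi_k^s-1$, $\zeta\in Z$, and they are simple. Let $\cB_k$ be the Blaschke product with these zeros. The function
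\[
\varphi_k(\mu)=\frac{\xi_k\cB_k(\mu)}{\xi_k^2-(1+\mu)^{2/s}}
\]
is bounded and holomorphic on the right half-plane. Now $v$ is a superposition of the functions $e^{ix\eta}e_{|\eta|^s-1}(t)$, and
\[
(\xi_k^2-\eta^2)\int_0^\ell e^{ix\eta}\sin(\xi_kx)\,dx=\xi_k\big(1-(-1)^ke^{i\ell\eta}\big).
\]
Therefore
\[
\cB_k(\cD)w_k=\sqrt{2/\ell}\ \varphi_k(\cD)\big(v(\cdot,0)-(-1)^kv(\cdot,\ell)\big).
\]
Put $z=(1+i\sigma)^{1/s}$. As $|\sigma|\to\infty$, $|\Im z|$ grows like $|\sigma|^{1/s-1}$ if $1/s$ is an even integer, and like $|\sigma|^{1/s}$ otherwise. So, for $\ell_0$ small, $|z\pm\xi_k|\ge1$ for all $\sigma$ and $k$. Since the $\xi_k$ are $1$-separated,
\[
\sum_k|\varphi_k(i\sigma)|^2\le\sum_k\big(|\xi_k-z|^{-2}+|\xi_k+z|^{-2}\big)\le C.
\]
Let $p_k$ be the orthogonal projection of $w_k$ on $\ker\cB_k(\cD)$. By \eqref{eq-calc}, \eqref{eq-dist} and $\ell\ge2^{-N}$,
\begin{equation}\label{eq-rem}
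\sum_k\|w_k-p_k\|_H^2\le C2^N(F(0)+F(\ell)).
\end{equation}

\step2{Estimates for the exponential sums}
For fixed $k$, the factors in \eqref{eq-muntz} between the $\mu_{k,\zeta}$ are bounded below. Moreover $\Re\mu_{k,\zeta}\ge c\xi_k^s$. Hence
\begin{equation}\label{eq-high}
\sum_{k>N}\|p_k\|^2_{L^2(\tau,\infty)}\le Ce^{-b\tau(N/\ell)^s}E(I,0).
\end{equation}
For distinct $k,l\le N$, the factor between $\mu_{k,\zeta}$ and $\mu_{l,\zeta'}$ is at least $|k^s-l^s|/(k^s+l^s)\ge s|k-l|/(2N)$. Also
\[
\prod_{l\le N,\,l\ne k}\frac{s|k-l|}{2N}\ge\Big(\frac s{4N}\Big)^{N-1}(N-1)!\ge e^{-CN}.
\]
Let $P=\sum_{k\le N}p_k\phi_k$. By \eqref{eq-muntz}, for all $x\in I$ and $k\le N$,
\[
|\phi_k(x)|\,\|p_k\|_{L^2(\tau,\infty)}\le e^{CN}\|P(\cdot,x)\|_{L^2(\tau,\infty)}.
\]
The set of $x\in I$ with $|\sin\xi_kx|\le2^{-N-1}$ has measure at most $2^{-N-1}$, so $\int_{\omega\cap I}\phi_k^2\ge8^{-N-1}$. Squaring, integrating and summing over $k$, we obtain
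\[
\|P\|_{L^2((\tau,\infty)\times I)}\le e^{CN}\|P\|_{L^2((\tau,\infty)\times(\omega\cap I))}.
\]
Since \eqref{eq-rem} and \eqref{eq-high} bound $v-P$ on $(\tau,\infty)\times I$, the proposition follows.
\end{proof}

\subsection{Summation over the scales}
We now run a telescoping argument in the style of Miller \cite{Mi}, along a tree of intervals adapted to $\omega$.

\begin{prop}\label{prop-tree}
Assume \eqref{eq-all}. There is $C=C(s)$ such that, for $N$ a large enough power of $2$ and every measurable $\Omega\subset\R$, all high-frequency solutions satisfy $E(\Omega,t)\le e^{CN}D$ whenever
\[
t\ge C\sup\{W(y,N/4):\ |\omega\cap[x,y]|\le2^{-N}\text{ for some }x\in\Omega\}.
\]
\end{prop}

\begin{proof}
Let $X(\theta)=\min\{x:\int_0^x\mathbf 1_\omega\ge\theta\}$. This map pushes the Lebesgue measure forward to $\mathbf 1_\omega dx$. With $N_j=2^j$ and $\delta_j=2^{-N_j}$, we have
\[
\int_0^1\sum_{j\ge0}\delta_j^2\sum_{k\in\Z}F(X(\theta+k\delta_j))\,d\theta=D\sum_j\delta_j\le D.
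\]
Fix $\theta$ for which the integrand is at most $D$. The points $X(\theta+k\delta_j)$ cut $\R$ into a family $\mathcal P_j$ of compact intervals $I$ with $|\omega\cap I|=\delta_j$, and $\mathcal P_{j+1}$ refines $\mathcal P_j$. By \eqref{eq-all}, $|I|\le\ell_0$ for large $j$.

Let $a'=a+3$. For $I\in\mathcal P_j$, let $\tau_I=b^{-1}(a+2a')N_j^{1-s}|I|^s$. Let $t_I$ be the supremum of $\sum_{i\ge j}\tau_{I_i}$ over all chains $I=I_j\supset I_{j+1}\supset\cdots$ with $I_i\in\mathcal P_i$. The intervals of a chain share a point $y\in I$, and $|I_i|\le\ell^+(y,M)+\ell^-(y,M)$ for $M\in[N_i/4,N_i/2]$. Hence
\begin{equation}\label{eq-tI}
t_I\le C\sup_{y\in I}W(y,N_j/4).
\end{equation}
Put $S_j=\sum_{I\in\mathcal P_j}E(I,t_I)$, with $E(I,\infty)=0$. If $t_I<\infty$, then $t_I-\tau_I\ge t_{I'}$ for each $I'\in\mathcal P_{j+1}$ contained in $I$. Apply Proposition \ref{prop-loc} with $t=t_I-\tau_I$ and $\tau=\tau_I$, and sum over $I$. Since $2\delta_j^{-2}+1\le e^{3N_j}$,
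\[
S_j\le e^{a'N_j}D+e^{-2a'N_j}S_{j+1},\quad\text{that is,}\quad
e^{-2a'N_j}S_j-e^{-2a'N_{j+1}}S_{j+1}\le e^{-a'N_j}D.
\]
As $S_j\le E(\R,0)<\infty$, summation gives $S_j\le2e^{a'N_j}D$. We conclude by applying \eqref{eq-tI} to the intervals that meet $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-time}(i) and \ref{thm-thick}(i)]
For the first, combine \eqref{eq-W}, Proposition \ref{prop-tree} with $\Omega=\R$, and Lemma \ref{lem-red}. For the second, let $d=|x-y|$ be small. Then $|\omega\cap[x,y]|\ge d\gamma(d/2)$, and
\[
\Phi_s(d\gamma(d/2),d)\le\Phi_s(\gamma(d/2),d/2)+\Phi_s(d,d)+1.
\]
The right-hand side is integrable near $d=0$, so $\Theta_s(\omega)=0$.
\end{proof}

\subsection{The sharp constant for the half-heat equation}
The following argument is modelled on Domar's proof of Levinson's $\log\log$ theorem \cite{Dom,Koo}.

\begin{proof}[Proof that $T_1(\omega)\le\Theta_1(\omega)/\pi$]
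Assume that $\Theta_1(\omega)<\infty$. It suffices to consider real-valued high-frequency solutions. The $H$-valued function $G(t,x)=g(t+\cdot,x)$ is bounded and harmonic. As $\partial_xG-i\partial_tG$ is holomorphic in $x+it$, the function $U=\log\|\nabla G\|$ is subharmonic. It is bounded above, and both $U$ and $\|G\|$ are non-increasing in $t$. Fix $x_0$, and normalize so that $\int_{\omega\cap[x_0-1,x_0+1]}\|G(0,y)\|^2dy\le1$. Let $Q\ge2$ and let $M$ be large.

\step1{A growth lemma}
Suppose that $I=[x-\ell^-(x,M),x+\ell^+(x,M)]$ lies in $[x_0-1,x_0+1]$, and that $U(t_0,\cdot)\le K=4QM$ on $I$. We claim that
\begin{equation}\label{eq-grow}
U(t,x)\le4M\quad\text{for }t\ge t_0+(K+1)e^{-M}+\pi^{-1}|I|\log(6Q).
\end{equation}
Let $\delta=e^{-M}$. On each side of $x$, the points $y\in\omega\cap I$ with $\|G(0,y)\|^2\le2/\delta$ have measure at least $\delta/2$. Cutting that side into at most $2/\delta$ intervals of length at most $\delta$, we find two such points at a distance $h\in[\delta^2/8,\delta]$. Let $y_*$ be their midpoint. In the half-strip between them, the maximum principle gives
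\[
\|G(t,y)\|\le(2/\delta)^{1/2}+2e^{K-(t-t_0)/h}\cos((y-y_*)/h),\qquad t\ge t_0.
\]
By the interior gradient estimate, $\|\nabla G(t,y_*)\|\le C\delta^{-5/2}\le e^{3M}$ for $t\ge t'=t_0+(K+1)\delta$. Now consider the half-strip $t>t'$ between the two points $y_*$. Its base has harmonic measure at most $\frac4\pi e^{-\pi(t-t')/|I|}$ at $(t,x)$. Thus $U(t,x)\le3M+\frac4\pi Ke^{-\pi(t-t')/|I|}$, which proves \eqref{eq-grow}.

\step2{Iteration}
Let $M_j=Q^jM_0$ with $M_0$ large, and suppose that $U(t_0,x_0)>4M_0$. Given $(t_j,x_j)$ with $U(t_j,x_j)>4M_j$, let $I_j$ be the interval and $\sigma_j$ the delay in \eqref{eq-grow} for $(x,M)=(x_j,M_j)$. If $t_{j+1}=t_j-\sigma_j\ge0$, Step 1 provides $x_{j+1}\in I_j$ with $U(t_{j+1},x_{j+1})>4M_{j+1}$. For $j\le J$, the set $I_j\cup\dots\cup I_J$ is an interval which meets $\omega$ in measure at most $\sum_{i\ge j}2e^{-M_i}\le e^{-M_j/2}$. So, by \eqref{eq-all}, all the $I_j$ do lie in $[x_0-1,x_0+1]$. Moreover $|I_j|\le\ell^+(x_J,M)+\ell^-(x_J,M)$ for $M\le M_j/2$. Since $U$ is bounded above, the process stops at some $J$. Then, with $o(1)\to0$ as $M_0\to\infty$,
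\[
t_0<\sum_{j\le J}\sigma_j\le\frac{\log(6Q)}{\pi\log Q}\,W\Big(x_J,\frac{M_0}{2Q}\Big)+o(1).
\]

Given $t>\Theta_1(\omega)/\pi$, we can therefore use \eqref{eq-W} to choose $Q$ and $M_0$, independent of $g$ and $x_0$, such that $U(t,x_0)\le4M_0$. By homogeneity,
\[
\|\nabla G(t,x_0)\|^2\le C\int_{\omega\cap[x_0-1,x_0+1]}\|G(0,y)\|^2dy.
\]
Integration in $x_0$ and Plancherel's theorem give $E(\R,t)\le CD$, and Lemma \ref{lem-red} applies.
\end{proof}

\section{Necessary condition}

\subsection{A single scale}\label{sec-single}
Instead of the coherent states of \cite{Ko,AK}, we use Ehrenpreis cutoffs \cite[Theorem 1.4.2]{Hor}. Let $\mathcal K$ be a compact subset of a bounded open set $\mathcal U\subset\R^n$. There are $\chi_k\in C_c^\infty(\mathcal U,[0,1])$, $k\ge1$, equal to $1$ on $\mathcal K$, with $|\partial^\alpha\chi_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le k$. By convolving with a fixed Gevrey mollifier, we also arrange that $|\partial^\alpha\chi_k|\le(C|\alpha|^{3/2})^{|\alpha|}$ for all $\alpha\neq0$. Let $f$ be holomorphic on a fixed complex neighbourhood of $\overline{\mathcal U}$. Cauchy's estimates and integration by parts give
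\begin{equation}\label{eq-ehr}
\Big|\int e^{iy\cdot\xi}\chi_k(\xi)f(\xi)\,d\xi\Big|\le C_*\sup|f|\,\min\Big\{\Big(\frac{C_*k}{|y|}\Big)^k,\ e^{-|y|^{2/3}/C_*}\Big\},
\end{equation}
with $C_*$ independent of $k$ and $f$.

\begin{proof}[Proof of Theorem \ref{thm-nec}]
By translation, we may take the ball centred at $0$. Let $\mathcal K\subset\mathcal U$ be small cubes centred at $(1,0,\dots,0)$, let $N=\lceil T\Re\rho(\lambda)\rceil$, and consider the solution
\[
g(t,x)=\int e^{i\lambda x\cdot\xi-t\overline\rho(\lambda|\xi|)}\chi_k(\xi)\,d\xi.
\]
The function $\overline\rho(\lambda|\xi|)$ extends holomorphically to a fixed complex neighbourhood of $\overline{\mathcal U}$. By Harnack's inequality and $|\Im\rho|\le K'\Re\rho$, it is bounded there by $C_1\Re\rho(\lambda)$, with $C_1\ge1$. For large $\lambda$, we thus have $|g|\le C$ and
\[
\|g(T)\|^2\ge c\lambda^{-n}e^{-2C_1N}\ge e^{-3C_1N}.
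\]
Choose $k=\lceil4C_1N\rceil$ and $R=eC_*k/\lambda$. By \eqref{eq-ehr}, $|g(t,x)|\le C_*e^{-3C_1N}(R/|x|)^k$ for $t\le T$. Hence $\int_0^T\int_{|x|>R}|g|^2\le e^{-5C_1N}$ for large $\lambda$. Now \eqref{eq-obs} gives $|\omega\cap B(0,R)|\ge e^{-4C_1N}$.
\end{proof}

\subsection{Many scales around one point}
\begin{proof}[Proof of Theorem \ref{thm-time}(ii) and (iii)]
Let $s>1/2$, so that $\kappa=\sin(\pi/2s)>0$. We prove (ii) with $c_s=(4\kappa)^s/(4\pi k_s)$. Since $c_1=1/\pi$, this also completes the proof of (iii). Let $T<T'<c_s\Theta_s(\omega)$.

\step1{Choice of the solutions}
Given $r<1/e$, a point $x_0$ and $M_1>1$, define for $\sigma>0$
\[
K(\pm\sigma)=\tfrac14\big|\{M\in[1,M_1]:M\le4\kappa\sigma^{1/s}\min(\ell^\pm(x_0,M),r)\}\big|.
\]
This function is bounded, and it vanishes for $\sigma<\sigma_0=(4\kappa r)^{-s}$. By Fubini's theorem and \eqref{eq-fub}, we can choose $x_0$ and $M_1$ so that
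\[
\frac1\pi\int_\R\frac{K(\sigma)}{\sigma^2}d\sigma=\frac{(4\kappa)^s}{4\pi}\sum_\pm\int_1^{M_1}\Big(\frac{\min(\ell^\pm(x_0,M),r)}M\Big)^sdM\ge T'.
\]
Translate so that $x_0=0$. Let $\Psi$ be the bounded outer function on $\{\Re\mu>0\}$ with $|\Psi(i\sigma)|=e^{K(\sigma)}$, and set
\[
g(t,x)=\int_0^\infty e^{ix\xi-t\xi^s}\frac{\Psi(\xi^s)}{(1+\xi^s)^4}\,d\xi.
\]

\step2{Upper bound on $\omega$}
For $\pm x>0$, rotate the path to the ray $\arg\xi=\pm\pi/(2s)$, using dominated convergence to reach the boundary values of $\Psi$. This is allowed because $\pi/(2s)<\pi$. We obtain
\[
|g(t,x)|\le C\int_0^\infty e^{K(\pm\varrho^s)-\kappa|x|\varrho}(1+\varrho)^{-2}d\varrho.
\]
Let $L=-\log|\omega\cap[0,x]|$. If $M>L$, then $\ell^\pm(0,M)\le|x|$. Hence $K(\pm\varrho^s)\le\max(L/4,\kappa|x|\varrho)$, and $|g|^2\le C|\omega\cap[0,x]|^{-1/2}$. The integral of this bound over $\omega\cap[-1,1]$ is at most $2C\int_0^1m^{-1/2}dm$. For $|x|\ge1$, the bound $K(\pm\varrho^s)\le\kappa r\varrho$ gives $|g|\le C/|x|$. Thus $\|g\|_{L^2((0,T)\times\omega)}$ is bounded independently of $r$.

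\step3{Lower bound at time $T$}
For $\mu>0$, Poisson's formula gives
\[
\log|\Psi(\mu)|=\frac1\pi\int_\R\frac{\mu K(\sigma)}{\mu^2+\sigma^2}d\sigma\ge\frac{T'\mu}{1+\mu^2/\sigma_0^2}.
\]
As $r\to0$, we have $\sigma_0\to\infty$. By Plancherel's theorem and Fatou's lemma, $\|g(T)\|\to\infty$. So \eqref{eq-obs} fails.
\end{proof}

\section{Examples of $\gamma$-thick sets}

In the first two subsections, $\gamma$ is as in Theorem \ref{thm-thick}(ii). In particular, $\gamma(r)\to0$ as $r\to0$.

\subsection{Proof of Theorem \ref{thm-thick}(ii) for $s>1/2$}
For $m\ge3$, let
\[
\varrho_m=\sup\{r:\gamma(r)\le2^{-m}\},\qquad U_m=\varrho_{m+1}\big(\Z+[1-2^{2-m},1]\big),\qquad V_m=\bigcup_{i\ge m}U_i.
\]
The set $U_i$ has density $2^{-i}$ at all scales $r\ge\varrho_{i+1}$. So $V_m$ has density $\gamma(r)$ at each scale $r<\varrho_m$. Moreover $|U_i\cap[0,r]|\le2^{2-i}r$, and for small $r$ this measure vanishes unless $\gamma(2r)>2^{-i-1}$. Hence
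\begin{equation}\label{eq-V}
|V_m\cap[0,1]|\le2^{3-m},\qquad|V_m\cap[0,r]|\le16r\gamma(2r)\quad\text{for small }r.
\end{equation}
For small $\eta$, the set $\omega=V_3\cup(\R\setminus(0,\eta))$ is $\gamma$-thick. By \eqref{eq-V}, $\Theta_s(\omega)=\infty$, and Theorem \ref{thm-time}(ii) applies.\qed

\subsection{Proof of Theorem \ref{thm-thick}(ii) for $s\le1/2$}
The rotation of the path is no longer available. Instead, we cancel a solution on finer and finer lattices, by adding wave packets of higher and higher frequency. For a bounded function $a$ with compact support in $[1,\infty)$, set
\[
g_a(t,x)=\int e^{ix\mu^{1/s}-t\mu}a(\mu)\,d\mu,\qquad[a](x)=g_a(\cdot,x)\in H.
\]
Then $g_a$ is a solution, $\|[a](x)\|\le\|a\|_1$, and $\varphi(\cD)[a](x)=[\varphi a](x)$.

\begin{lemma}\label{lem-step}
There is $C_0=C_0(s)\ge2$ with the following property. Let $N$ be a large integer, let $2\le\nu\le e^{sN}$, and put $\cB(\mu)=\big(\frac{\nu-\mu}{\nu+\mu}\big)^N$. Let $r\ge C_0N\nu^{-1/s}$ and $P\subset r\Z\cap[0,1]$. Suppose that $\Supp a\subset[1,\nu/2]$ and $\|a\|_1\le e^N$. Then there is $b$, supported in $(\nu/2,3\nu/2)$, such that:
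\begin{enumerate}
\item[(i)] $\|a/\cB\|_1+\|b\|_1\le e^{C_0N}$;
\item[(ii)] $\|[a/\cB+b](p)\|\le\|[a](p)\|+e^{-N}$ for $p\in P$, and $\|[b](p)\|\le e^{-N}$ for $p\in r\Z\setminus P$;
\item[(iii)] for $f$ holomorphic on $\{|\mu-\nu|<\nu/2\}$ and all $x$,
\[
\|[fb](x)\|\le\sup|f|\,\exp\big(C_0N-(\nu^{1/s}\dist(x,P))^{2/3}/C_0\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|a/\cB\|_1\le(3e)^N$. Fix $p\in P$, and let $z$ be the projection of $[a/\cB](p)$ on $\ker\cB(\cD)$. By \eqref{eq-dist}, $\|[a/\cB](p)-z\|=\|[a](p)\|$. Let $\eps\le1/4$ be a constant, chosen below. Expanding $z$ in the orthonormal Laguerre functions $\sqrt{2\nu}e^{-\nu t}\sum_m\binom km(-2\nu t)^m/m!$, $k<N$, we get
\[
z(t)=e^{-\nu t}\sum_{m<N}\alpha_m\frac{(-\eps\nu t)^m}{m!},\qquad\alpha:=\max|\alpha_m|\le(C/\eps)^N.
\]
Set $\alpha_m=0$ for $m\ge N$. We use the variables $\mu=\nu(1+\eps u)$ and $\xi=(1+\eps u)^{1/s}$. Let $w(u)=\chi_k(\xi)$, with cutoffs as in \eqref{eq-ehr} such that $\mathbf 1_{[-1/2,1/2]}\le w\le\mathbf 1_{[-1,1]}$.

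Let $L\ge1$ be an integer. A polynomial $q$ of degree at most $LN$ has coefficients bounded by $C^{LN}\|q\|_{L^2(-1/2,1/2)}$. By the Riesz representation theorem in $L^2(w\,du)$, there is thus a polynomial $\Pi$ of degree at most $LN$ with
\[
\int u^m\Pi w\,du=\alpha_m\quad(m\le LN),\qquad\sup_{u\in\mathbb C,\ |u|\le2}|\Pi|\le C_1^{LN}\alpha,
\]
where $C_1\ge1$ is absolute. Define $b_p(\mu)d\mu=\Pi(u)w(u)du$. The Taylor expansion of $e^{-\eps\nu tu}$ gives
\[
|g_{b_p}(t,0)-z(t)|\le2\alpha(2\eps C_1)^{LN}e^{-\nu t/2}.
\]
Take $\eps=1/(8C_1)$, and then $L$ large, so that $\|[b_p](0)-z\|\le e^{-3N}$. Next take $k=L'N$ with $L'$ large. The first bound in \eqref{eq-ehr} gives $\|[b_p](x)\|\le e^{-3N}$ for $\nu^{1/s}|x|\ge eC_*k$.

Finally, let $b=-\sum_{p\in P}e^{-ip\mu^{1/s}}b_p$. Since $\#P\le e^N$, we get (i) and (ii) for $C_0$ large. The second bound in \eqref{eq-ehr} gives (iii).
\end{proof}

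The next lemma passes from points to short intervals.

\begin{lemma}\label{lem-core}
Let $q=\lceil1/s\rceil$ and let $\Lambda$ be large. If $\Supp a\subset[1,\Lambda]$ and $\|a\|_1\le e^{\Lambda^2}$, then $\|[a](x+y)\|\le3\|[a](x)\|+1$ for all $x$ and all $|y|\le\Lambda^{-5q}$.
\end{lemma}

\begin{proof}
Let $m=\lceil\Lambda^3\rceil$ and $\psi(\mu)=\mu^{1/s}\big(1-(\frac\mu{\mu+\Lambda})^m\big)^q$. Since $|1-z^m|\le m|1-z|$ for $|z|\le1$, we have $|\psi|\le(m\Lambda)^q\le\Lambda^{5q}$ on the right half-plane. Hence $\|[e^{iy\psi}a](x)\|\le e\|[a](x)\|$. On $[1,\Lambda]$, we have $|\psi-\mu^{1/s}|\le q\Lambda^{1/s}2^{-m}\le e^{-\Lambda^2}$. It remains to note that $[a](x+y)=[e^{iy\mu^{1/s}}a](x)$.
\end{proof}

We now fix constants depending only on $s$. Take an integer $Q\ge C_0$ with $Q^s\ge3$, so that $Q\ge9$. Take $\beta\in(1,2]$ with $\sum_{k\ge0}\beta^{-k}>C_0+2$. Then take $A\ge C_0$ such that, for all $N\ge1$,
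\begin{equation}\label{eq-A}
\sum_{m\ge0}\exp\Big(Q^mN\Big(C_0+1-\sum_{0\le k<m}\beta^{-k}\Big)\Big)\le e^{AN}.
\end{equation}
Let $N_j=Q^j$. Let $r_j$ be the largest number of the form $2^{-i}$ with $r_j\le N_j^{-(1-s)/s}$ and $\gamma(r_j)\le e^{-4AN_j}$. Set
\[
\nu_j=(C_0N_j/r_j)^s,\qquad\tau_j=2N_j/\nu_j\le2.
\]
Then $\nu_{j+1}\ge3\nu_j$. The decay assumption on $\gamma$ gives $2^{-Cj}\le r_j\le Q^{-j}$ for large $j$. Moreover $\sum\tau_j=\infty$. This is clear if $2r_j>N_j^{-(1-s)/s}$ infinitely often. Otherwise, for large $j$, we have $\gamma\ge e^{-4AN_{j+1}}$ on $[2r_{j+1},2r_j]$, so this interval contributes at most $C\tau_j$ to the divergent integral.

Let $\omega\supset\R\setminus(0,1)$ be closed. We say that $(a,\omega)$ is \emph{$(j,h)$-admissible} if
\[
\Supp a\subset[1,2^{C_2j}],\qquad\|e^{-h\mu}a\|_1\le e^{AN_j},\qquad\sup_{x\in\omega}\|[a](x)\|\le e^{AN_j}.
\]
Here $C_2$ is a large constant depending only on $s$ and $\gamma$.

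\begin{prop}\label{prop-block}
There is an integer $R\ge2$ such that the following holds for every $T$ and all large $j$. Let $Rj\le j_0\le j_1\le R^3j$, $h'\ge1$ and $h=h'+\sum_{l=j_0}^{j_1}\tau_l\le T+3$. Let $(a,\omega)$ be $(j,h)$-admissible. Write $l^-=l-1$ for $l>j_0$, and $j_0^-=j$. Set
\[
\omega_l=r_l\big(\Z+e^{-4AN_{l^-}}[-1,1]\big),\qquad\tilde\omega=\omega\cup\omega_{j_0}\cup\dots\cup\omega_{j_1}.
\]
Then there is $\tilde a$, equal to $a$ on $[1,2^{C_2j}]$, such that $(\tilde a,\tilde\omega)$ is $(j_1,h')$-admissible and
\[
\|g_{\tilde a}\|_{L^2(\R_+\times\tilde\omega)}\le\|g_a\|_{L^2(\R_+\times\omega)}+e^{-N_j}.
\]
\end{prop}

\begin{proof}
\step1{Additional steps}
We first add steps of total duration $h'$ on the last lattice. Let $j_2=j_1+\lceil C_3j_1\rceil$. For $j_1<l\le j_2$, and only within this proof, redefine
\[
r_l=r_{j_1},\qquad\tau_l=\theta\beta^{l-j_1},\qquad\nu_l=2N_l/\tau_l,
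\]
with $\theta$ chosen so that these $\tau_l$ add up to $h'$. For $C_3$ large, depending only on $s$ and $\gamma$, we have $2^{-Cj_1}\le\theta\le\tau_{j_1}$ when $j$ is large. Hence $\nu_{l+1}\ge(Q/\beta)\nu_l$ for $l\ge j_1$. Since $(Q/\beta)^{1/s}\ge Q$, the inequality $r_l\ge C_0N_l\nu_l^{-1/s}$ persists. Also $2\nu_{j_2}\le2^{C_2j_1}\le e^{sN_{j_0}}$ if $C_2$, and then $j$, are large.

Let $d_l=\nu_l^{-1/(8s)}$. As $\nu_{j_0}\ge Q^{Rj}$, we can choose $R$ so that
\[
\nu_{j_0}\ge2^{C_2j+1},\qquad\sum_{l=j_0}^{j_2}d_l\le2^{-5qC_2j}.
\]

\step2{Construction}
For $j_0\le l\le j_2$, let
\[
\Omega_l=\{x:\dist(x,\omega)\ge d_l+\dots+d_{j_2}\},\qquad P_l=r_l\Z\cap\Omega_l.
\]
These sets increase with $l$. Let $\cB_l$ be the Blaschke product of Lemma \ref{lem-step} for $(N_l,\nu_l)$, and let $\cB_{>l}=\cB_{l+1}\cdots\cB_{j_2}$. For $0\le\mu\le\nu_l/2$,
\begin{equation}\label{eq-B}
\tau_l\mu\le-\log\cB_l(\mu)\le\tau_l\mu+N_l(\mu/\nu_l)^3.
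\end{equation}
So $a_{j_0}=\cB_{>j_0-1}a$ satisfies $\|a_{j_0}\|_1\le e^{AN_j}\le e^{N_{j_0}}$. Apply Lemma \ref{lem-step} successively with the sets $P_l$, and put $a_{l+1}=a_l/\cB_l+b_l$. This is possible because $C_0N_l\le N_{l+1}$ and $3\nu_l\le\nu_{l+1}$. We obtain
\begin{equation}\label{eq-al}
a_{l+1}=\cB_{>l}\,a+\sum_{i=j_0}^l\frac{b_i}{\cB_{i+1}\cdots\cB_l}.
\end{equation}
Let $\tilde a=a_{j_2+1}$. It has the required support, and equals $a$ on $[1,2^{C_2j}]$.

\step3{Size at time $h'$}
Let $l\ge j_1$ and $0\le\mu\le3\nu_l/2$. Then $\sum_{i>l}N_i(\mu/\nu_i)^3\le\frac{27}8N_l\sum_{k\ge1}(8/Q^2)^k\le N_l$. By \eqref{eq-B},
\[
\frac{e^{-h'\mu}}{\cB_{>l}(\mu)}\le\exp\Big(N_l-\mu\sum_{j_1<i\le l}\tau_i\Big).
\]
On $\Supp b_l$, we have $\mu\tau_i\ge N_l\beta^{i-l}$ for $j_1<i\le l$. Since $\tilde a=a_{j_1+1}/\cB_{>j_1}+\sum_{l>j_1}b_l/\cB_{>l}$, Lemma \ref{lem-step}(i) and \eqref{eq-A} give $\|e^{-h'\mu}\tilde a\|_1\le e^{AN_{j_1}}$.

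\step4{Size on $\tilde\omega$}
On the disc $|\mu-\nu_i|<\nu_i/2$, we have $|\cB_{i+1}\cdots\cB_l|^{-1}\le e^{3h\nu_i}$. Furthermore $N_i\le h\nu_i$, whereas $(\nu_i^{1/s}d_i)^{2/3}\ge\nu_i^{7/6}$. Lemma \ref{lem-step}(iii) therefore shows that
\begin{equation}\label{eq-far}
[b_i/(\cB_{i+1}\cdots\cB_l)]\text{ has $L^\infty$ and $L^2$ norms at most $e^{-\nu_i}$ on }\{\dist(x,P_i)\ge d_i\}.
\end{equation}
This set contains $\omega$. So $[\tilde a-a]$ has $L^\infty$ and $L^2$ norms at most $\frac12e^{-N_j}$ on $\omega$.

Now let $j_0\le l\le j_1$ and $p\in r_l\Z$. If $p\in\Omega_l$, Lemma \ref{lem-step}(ii) gives
\[
\|[\tilde a](p)\|\le\|a_l\|_1+1\le e^{AN_{l^-}}+1.
\]
Otherwise, let $m\ge l$ be the last index with $p\notin\Omega_m$. Then $\dist(p,P_i)\ge d_i$ for $i<m$. We estimate $[a_{m+1}](p)$ by \eqref{eq-al}, using $\|\cB_{>m}(\cD)\|\le1$, \eqref{eq-far} for $i<m$, and Lemma \ref{lem-step}(ii) for $i=m$. At all later steps, $p\in P_i$. It follows that
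\[
\|[\tilde a](p)\|\le\|[a](p)\|+1\le3e^{AN_j}+2,
\]
where we used Lemma \ref{lem-core} and $\dist(p,\omega)\le2^{-5qC_2j}$. In both cases, Lemma \ref{lem-core} applied to $\tilde a$ with $\Lambda=2^{C_2j_1}$ gives $\|[\tilde a]\|\le16e^{AN_{l^-}}$ on $\omega_l$. Since $|\omega_l\setminus\omega|\le2e^{-4AN_{l^-}}$, the remaining assertions follow.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-thick}(ii)]
Group the indices in blocks $[R^b,R^{b+1})$. Keep only those with $b$ of one parity, chosen so that $\sum\tau_l$ still diverges. Fix an integer $T\ge1$, and let $j$ be the last index of a kept block, with $j$ large. Add up the $\tau_l$ over the kept indices $l>j$ until the sum first exceeds $T$, say at the index $j'$. Let $h\in[T+1,T+3]$ be this sum plus $1$.

We start from $\omega=\R\setminus(0,r_j)$ and
\[
g_a(t,x)=\int e^{i\lambda(x-r_j/2)\xi+(h-t)\lambda^s\xi^s}\chi_1(\xi)\,d\xi,\qquad\lambda=r_j^{-8},
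\]
with $\chi_1\ne0$ supported in $(1/2,3/2)$. Then $\|e^{-h\mu}a\|_1\le1$ and $\|g_a(h)\|\ge2^{-Cj}$. Since $(\lambda r_j)^{2/3}=\lambda^{7/12}$, \eqref{eq-ehr} shows that $[a]$ has $L^\infty$ and $L^2$ norms at most $e^{-N_j}$ on $\omega$. So $(a,\omega)$ is $(j,h)$-admissible.

Apply Proposition \ref{prop-block} to the successive kept blocks, the last one being cut at $j'$. We get a $(j',1)$-admissible pair $(a',\omega')$. Let $\omega^T=\omega'\cup V_m$, where $2^{-m-1}<e^{-4AN_{j'}}\le2^{-m}$. This set is $\gamma$-thick. Indeed, $V_m$ handles the scales $r<r_{j'}$, and $\omega_l$ handles the scales $r_l\le r\le r_{l^-}$. For $r\ge r_j$, the density is at least $1-r_j/(2r)$, which exceeds $\gamma(r)$ when $j$ is large.

Let $g=g_{a'}(1+\cdot,\cdot)$. By Proposition \ref{prop-block} and \eqref{eq-V}, $\|g\|_{L^2(\R_+\times\omega^T)}\le Ce^{-N_j}$. Since $a'=a$ on $\Supp a$, Plancherel's theorem gives $\|g(T)\|\ge\|g_a(h)\|\ge2^{-Cj}$. So, for large $j$,
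\[
\|g(T)\|\ge T\|g\|_{L^2(\R_+\times\omega^T)},\qquad g(T)\ne0.
\]
The set $\bigcap_{T\ge1}\big(\omega^T+(2r_0+2)T\big)$ is $\gamma$-thick, and \eqref{eq-obs} fails for it in every time.
\end{proof}

\subsection{Proof of Proposition \ref{prop-ex}}
For (a) and (b), we use sets of the form
\[
\omega=\bigcup_{m\ge2}\{x\in2^{-m}\Z+[0,4^{-m}]:|x|\ge\varrho_m\},
\]
where now $\varrho_m$ decreases to $0$ at a polynomial rate. They satisfy \eqref{eq-all} and $|\omega\cap[-\varrho_m,\varrho_m]|\le C2^{-m}$.

\begin{proof}[Proof of (a)]
Take $\varrho_m=m^{-1/\beta}$ and $\omega'=\omega\times\R^{n-1}$. Then $\omega'$ has the required smallness at $0$. If $\Supp\hat f\subset B(0,\lambda)$, then \eqref{eq-kov} and Poincar\'e's inequality on intervals of length $2^{-m}$ give, for large $m$,
\[
\|f\|\le e^{C(1+\lambda\varrho_m)}\|f\|_{L^2(|x_1|\ge2\varrho_m)}\le e^{C(1+\lambda\varrho_m)}\big(2^{m/2+1}\|f\|_{L^2(\omega')}+2^{1-m}\lambda\|f\|\big).
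\]
For $m=\lceil C'\lambda^{\beta/(1+\beta)}\rceil$, with $C'$ large and $\lambda\ge1$, the last term is absorbed. We obtain a spectral inequality with constant $\exp(C\lambda^{\beta/(1+\beta)})$. Frequencies above $\lambda$ decay at least like $e^{-t\lambda^s}$, and $\beta/(1+\beta)<s$. By the Lebeau--Robbiano theorem \cite[Theorem 2.1]{BPS}, $T_s(\omega')=0$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\varrho_m=(m\log m)^{-(1-s)/s}$. For large $M$, $\ell^+(0,M)\ge\varrho_{\lceil2M\rceil}$. So $\Theta_s(\omega)=\infty$ by \eqref{eq-fub}. On the other hand, for large $m$, we have $\ell^\pm(y,M)\le2^{2-M/2}$ when $|y|\ge2\varrho_m$ and $M\ge2m$. Fix $\eps>0$. Proposition \ref{prop-tree} with $8m\le N<16m$ gives
\begin{equation}\label{eq-away}
E(\{|x|\ge3\varrho_m\},\eps)\le e^{Cm}D\quad\text{for large }m.
\end{equation}

For $\Im\eta>0$, let $f_\pm(\eta)=e^{-\eps(\pm\eta)^s}$, with principal powers. As $s<1/2$, we have $|f_\pm(\eta)|\le e^{-c|\eta|^s}$. On the real axis,
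\[
e^{-\eps|\eta|^s}=\frac{f_++f_-}2+\frac1{|\eta|}\cdot\frac{\eta(f_+-f_-)}2=\int_\R\big(k_0(y)+|\eta|^{-1}k_1(y)\big)e^{iy\eta}dy,
\]
where $k_0$ and $k_1$ are defined by Fourier inversion. Shifting the path to $\Im\eta=Y$ gives $|k_i(y)|\le Ce^{yY-c'Y^s}$ for every $Y>0$. So $k_i(y)=0$ for $y<0$, and $|k_i(y)|\le C\exp(-cy^{-s/(1-s)})$ for $y>0$. Also $k_i\in L^2$. Since $|D_x|^{-1}v=(1+\cD)^{-1/s}v$ and $(1+\cD)^{-1/s}$ is a contraction on $H$,
\[
\|v(2\eps+\cdot,x)\|_H\le e^\eps\int_0^\infty(|k_0|+|k_1|)(y)\,\|v(\eps+\cdot,x+y)\|_H\,dy.
\]
For $3\varrho_m\le y\le3\varrho_{m-1}$, the kernels are $O(e^{-cm\log m})$. By \eqref{eq-away} and the Cauchy--Schwarz inequality, $\|v(2\eps+\cdot,x)\|_H^2\le CD$ for all $x\ge0$. The reflected argument treats $x\le0$. With \eqref{eq-away}, this gives $E(\R,2\eps)\le CD$. By Lemma \ref{lem-red}, $T_s(\omega)=0$.
\end{proof}

\begin{proof}[Proof of (c)]
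Choose $\alpha$ with $ns/(n-s)<\alpha<\min(\beta,n/(n-1))$. Let $M_j=2^{\alpha j}$ and
\[
\omega=\bigcup_{j\ge j_0}\big(2^{-j}\Z^n+B(0,e^{-M_j})\big).
\]
This set has the required density. For $j_0$ large, the point $x_0=(1/3,\dots,1/3)$ is at distance at least $2^{-j-2}$ from the balls of generation $j$.

Fix $T$ and let $N=\lceil T\lambda^s\rceil$. With the cubes of Section \ref{sec-single}, consider
\[
g(t,x)=\int e^{i\lambda(x-x_0)\cdot\xi-t\lambda^s|\xi|^s}\chi_k(\xi)P(\xi)\,d\xi.
\]
Here $P$ is a trigonometric polynomial with period cell $\mathcal K$, of degree at most $N$ in each variable, and $\|P\|_{L^2(\mathcal K)}=1$. It is bounded by $e^{CN}$ on a complex neighbourhood of $\overline{\mathcal U}$. The proof of Theorem \ref{thm-nec} thus provides $C_1$, $k$ and $R=O(N/\lambda)$ such that, for all such $P$ and large $\lambda$,
\[
|g|\le C,\qquad\|g(T)\|^2\ge e^{-3C_1N},\qquad\int_0^T\!\int_{|x-x_0|>R}|g|^2\le e^{-5C_1N}.
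\]
Let $L=\lceil4C_1\rceil$. The generations with $M_j>LN$ have total measure at most $e^{-LN}$ in $B(x_0,R)$.

Consider any other generation that meets $B(x_0,R)$. Then $2^{-j}\le4R$, so $M_j/\log\lambda\to\infty$, and at most $C(2^jR)^n$ of its balls meet $B(x_0,R)$. Let $m_j=\lceil2LN/M_j\rceil$. At the centre $p$ of each of these balls, impose
\[
\int e^{i\lambda(p-x_0)\cdot\xi}q(\xi)|\xi|^{2l}\chi_k(\xi)P(\xi)\,d\xi=0\qquad(\deg q\le m_j,\ 0\le l\le LN).
\]
Using $\xi_1^2=|\xi|^2-\xi_2^2-\dots-\xi_n^2$, we see that these are at most $CNm_j^{n-1}$ independent conditions. Since $n/\alpha>n-1$ and $s(1+n/\alpha)<n$, their total number is at most
\[
CN^nR^n\sum_{M_j\le LN}M_j^{n/\alpha+1-n}\le CN^n\cdot N^{1+n/\alpha}\lambda^{-n}=o(N^n).
\]
So some normalized $P$ satisfies all of them.

For $|x-p|\le e^{-M_j}$, the function $e^{i\lambda(x-p)\cdot\xi}$ differs on $\mathcal U$ from its Taylor polynomial of degree $m_j$ by at most $(2\lambda e^{-M_j})^{m_j}\le e^{-LN}$. The function $z\mapsto e^{-t\lambda^sz^{s/2}}$ is bounded by $1$ on $\{|z-1|<1\}$. So, $\mathcal U$ being small, $e^{-t\lambda^s|\xi|^s}$ is within $e^{-LN}$ of a polynomial of degree $LN$ in $|\xi|^2$. Hence $|g|\le Ce^{-LN}$ on all these balls. Altogether $\|g\|^2_{L^2((0,T)\times\omega)}\le Ce^{-4C_1N}$, and \eqref{eq-obs} fails as $\lambda\to\infty$.
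\end{proof}

\appendix
\section{A multiplier without holomorphy}

\begin{prop}
Let $n=1$ and $1/2<s<1$. There is a non-decreasing multiplier with $\rho(\xi)\sim\xi^s$ at infinity for which \eqref{eq-gen} is null-controllable from every thick set, in every time.
\end{prop}

\begin{proof}
Choose $1<p<s/(1-s)$ and $q=p/s$, so that $q-1<p$. Let $\rho=k^p$ on $[k^q,(k+1)^q)$ for $k\ge0$. Solutions have the form $g(t)=\sum_ke^{-tk^p}g_k$, where the $g_k$ are orthogonal and the spectrum of $g_k$ lies in two intervals of length $O((1+k)^{q-1})$. The exponents $k^p$ are separated and $\sum_{k\ge1}k^{-p}<\infty$. So the $e^{-tk^p}$ have a biorthogonal family in $L^2(0,T)$ with norms $O(e^{\eps k^p})$ for each $\eps>0$ \cite{FR}. This gives $\|g_k\|_{L^2(\omega)}\le C_\eps e^{\eps k^p}\|g\|_{L^2((0,T)\times\omega)}$. By \cite[Theorem 2]{Kov}, a function with spectrum in two intervals of length $b$ satisfies $\|f\|\le e^{C(1+b)}\|f\|_{L^2(\omega)}$, wherever the intervals lie. Taking $\eps<T$ and summing over $k$ yields \eqref{eq-obs}.
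\end{proof}

\end{document}
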